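\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lacunary maximal operators of Cantor measures]{Weak type $(1,1)$ bounds for lacunary maximal operators associated with singular Cantor measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 28A80}

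\begin{abstract}
The lacunary maximal operator of a compactly supported measure with power Fourier decay is bounded on $L^p$ for all $p>1$. We show that it can be of weak type $(1,1)$ when the measure is singular. This happens almost surely for the natural measure on fractal percolation in $\R^d$, in every dimension $s\in(d/2,d)$. We isolate two additive properties that together imply the endpoint bound. The first concerns differences of pairs of points, and is shared by spheres in high dimensions. The second is of higher order, and bounds the volume of every sumset with the support by a capacity. We also show that dimension and Fourier decay alone do not suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite positive measure with compact support in $\R^d$, and let $\mu_r$ be its dilate, given by $\int f\,d\mu_r=\int f(ry)\,d\mu(y)$. The lacunary maximal operator associated with $\mu$ is
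\[
M_\mu f(x)=\sup_{k\in\Z}|f*\mu_{2^k}(x)|.
\]
We say that $\mu$ has \emph{power decay} if $|\widehat\mu(\xi)|\le C(1+|\xi|)^{-\gamma}$ for some $\gamma>0$. The model example is surface measure on the sphere, for which the $L^p$ bounds are due to Calder\'on \cite{Ca} and to Coifman and Weiss \cite{CW}. The general result is due to Duoandikoetxea and Rubio de Francia.

\begin{known}[\cite{DR}]
If $\mu$ has power decay, then $M_\mu$ is bounded on $L^p(\R^d)$ for $1<p\le\infty$.
\end{known}

Whether singular maximal operators of this kind can be of weak type $(1,1)$ is an old problem, which goes back to the work of Stein and Wainger \cite{StW} on averages along curves; see \cite{SW} for a survey. For the sphere, Christ \cite{Ch1} proved that $M_\mu$ maps $H^1$ to $L^{1,\infty}$. Seeger, Tao and Wright came within an iterated logarithm of $L^1$.

\begin{known}[\cite{STW1,STW2}]\label{stw}
If $\mu$ is surface measure on the unit sphere in $\R^d$, $d\ge2$, then
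\[
|\{M_\mu f>\lambda\}|\le C\int\frac{|f|}{\lambda}\log\log\Big(e^2+\frac{|f|}{\lambda}\Big)\,dx .
\]
\end{known}

Cladek and Krause \cite{CK} later reduced the loss to essentially a triple logarithm. On the integers, weak type $(1,1)$ bounds for averages along sparse sets were obtained by Urban and Zienkiewicz \cite{UZ}, by LaVictoire \cite{LaV} for random sets, and by Christ \cite{Ch2}. In that setting each average has a smallest scale, whereas a singular measure has structure at infinitely many scales. We are not aware of any singular measure with power decay, or of any non-atomic singular measure on the line, for which $M_\mu$ was known to be of weak type $(1,1)$.

We show that such measures exist in every $\R^d$. Fractal percolation and its natural measure are defined in Section \ref{prelim}.

\begin{theorem}\label{main}
Let $d\ge1$ and $d/2<s<d$. Let $\mu$ be the natural measure on fractal percolation of dimension $s$ in $[0,1]^d$. Almost surely on non-extinction, $\mu$ is a nonzero singular measure with power decay, and there is a constant $C$ such that
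\begin{equation}\label{weak}
\Big|\Big\{x:\ \sup_k|f*\mu_{r_k}(x)|>\lambda\Big\}\Big|\le\frac{C}{\lambda}\|f\|_1
\end{equation}
for all $f\in L^1(\R^d)$, all $\lambda>0$, and all sequences of positive numbers with $r_{k+1}\ge2r_k$. In particular, $M_\mu$ is of weak type $(1,1)$.
\end{theorem}

By the usual density argument, it follows that $f*\mu_{2^{-k}}\to\mu(\R^d)f$ almost everywhere as $k\to\infty$, for every locally integrable $f$. Some restriction on the radii is needed here. An argument of Preiss, reproduced by \L aba and Pramanik \cite{LP}, shows that singular measures on the line do not differentiate $L^1$ when all radii are allowed. We emphasize that Theorem \ref{main} does not decide the case of the sphere.

Looking at the higher order structure of a Cantor set is suggested by Cladek's work \cite{Cl} on Bochner--Riesz multipliers for convex planar domains. There, sums of \emph{pairs} of boundary caps have small overlap for every domain, and this yields the bounds of Seeger and Ziesler. Cladek goes beyond those bounds by choosing a Cantor-type boundary whose \emph{higher order} additive structure can be controlled one generation at a time. The present problem is loosely analogous. The $L^2$ estimates in the classical approach use information about pairs, through $\mu*\widetilde\mu$, where $\widetilde\mu$ is the reflection of $\mu$. We go further by controlling, generation by generation, the union of arbitrarily many translates of a Cantor set. The losses $\delta^{-\epsilon}$ that are harmless in \cite{Cl} cannot be tolerated at an endpoint. We use a probabilistic lemma whose errors are summable.

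We now define the two properties that we need. Fix $0<s<d$, and put
\[
\alpha=d-s,\qquad \kappa(x)=|x|^{-\alpha}\one_{\{|x|\le1\}}.
\]

\begin{definition}\label{defpair}
The measure $\mu$ has \emph{$\alpha$-regular differences} if $\mu*\widetilde\mu$ has a density $R$, and there are $C>0$ and $0<\epsilon\le1$ such that $R(x)\le C|x|^{-\alpha}$ for $x\neq0$ and
\begin{equation}\label{holder}
|R(x)-R(y)|\le C|x-y|^{\epsilon}\qquad\text{whenever }|x|,|y|\ge|x-y|^{\epsilon}>0.
\end{equation}
\end{definition}

\begin{definition}\label{defsum}
A compact set $E\subset\R^d$ has \emph{$\alpha$-capacitary sumsets} if there is a constant $C$ such that, for every nonnegative $g\in L^1(\R^d)$,
\begin{equation}\label{cover}
\big|\{\kappa*g>1\}+E\big|\le C\|g\|_1 .
\end{equation}
\end{definition}

Informally, \eqref{cover} says that the volume of $F+E$ is at most a constant times the capacity of $F$. For a \emph{fixed} set $F$ and a percolation set $E$, this holds in expectation by a theorem of Lyons. The difficulty is that $F$ must be allowed to depend on $E$. The sphere has $1$-regular differences when $d\ge4$, but it does not have $1$-capacitary sumsets. Indeed, a line segment has zero capacity for the kernel $|x|^{-1}$, while its sum with a sphere has positive volume.

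The analytic part of the paper is the following criterion.

\begin{theorem}\label{general}
Let $0<\alpha<d$. Suppose that $\mu$ has $\alpha$-regular differences and is supported in a compact set with $\alpha$-capacitary sumsets. Then \eqref{weak} holds.
\end{theorem}

The $L^2$ method in the proof comes from Fefferman \cite{Fe}, and the use of exceptional sets built from translates of the support comes from Christ \cite{Ch1} and from \cite{STW1,STW2}. In those last three papers, the function is decomposed according to its mass on individual boxes. We decompose it according to its potential, which adds up the contributions of all scales. The decomposition is a form of the partial balayage of potential theory; see \cite{GS}.

Our last result shows that some hypothesis beyond dimension and decay is required.

\begin{theorem}\label{lower}
Let $d/2<s<d$. There is a compactly supported measure $\sigma$ on $\R^d$ with power decay, carried by a set of Hausdorff dimension $s$, such that $M_\sigma$ is not of weak type $(1,1)$.
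\end{theorem}

The paper is arranged as follows. Section \ref{prelim} collects facts about capacity and percolation. Section \ref{constr} verifies the two additive properties for percolation. Section \ref{genproof} proves Theorem \ref{general} and deduces Theorem \ref{main}. Section \ref{lowersec} proves Theorem \ref{lower}, and Section \ref{concl} lists some remaining questions.

\begin{remark}
We write $X\lesssim Y$ for $X\le CY$. The constant may depend on $d$, $s$ and $\mu$, and hence on the realization of the percolation. It never depends on the functions, generations or radii under discussion. Dyadic cubes of generation $n$ have side $2^{-n}$, and in Sections \ref{prelim} and \ref{constr} they are closed. We write $g(B)=\int_Bg$.
\end{remark}

\section{Preliminaries on capacity and fractal percolation}\label{prelim}

Write $I\nu=|\cdot|^{-\alpha}*\nu$ for the Riesz potential of a measure or function $\nu$. For compact $K\subset\R^d$, let
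\[
\Capa(K)=\Big(\inf\int I\nu\,d\nu\Big)^{-1},
\]
where the infimum runs over probability measures on $K$. Then $\Capa(tK)=t^\alpha\Capa(K)$. We include the proof of the following classical estimate.

\begin{lemma}\label{caplemma}
If $g\ge0$ and $Ig\ge\lambda>0$ on $K$, then $\Capa(K)\le2^{\alpha+2}\|g\|_1/\lambda$.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure on $K$ with finite energy $\mathcal E=\int I\nu\,d\nu$. The set $K'=K\cap\{I\nu\le2\mathcal E\}$ is compact and has $\nu(K')\ge1/2$. Let $\nu'=\nu|_{K'}$. Given $z\in\R^d$, let $z'$ be a nearest point of $K'$. Then $|z'-y|\le2|z-y|$ for $y\in K'$, so $I\nu'(z)\le2^\alpha I\nu'(z')\le2^{\alpha+1}\mathcal E$. Hence
\[
\lambda/2\le\int Ig\,d\nu'=\int g\,I\nu'\,dx\le2^{\alpha+1}\mathcal E\|g\|_1 .\qedhere
\]
\end{proof}

\subsection*{Fractal percolation}
Let $\rho=2^{-\alpha}$. Start with the cube $[0,1]^d$. Divide each retained cube of generation $n$ into its $2^d$ dyadic children, and retain each child independently with probability $\rho$. Let $E_n$ be the union of the retained cubes of generation $n$, and let $E=\bigcap_nE_n$.

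We label the cube $2^{-n}(a+[0,1]^d)$ by $a\in\Z^d$. Let $A_n$ be the set of labels of retained cubes of generation $n$, and let $A_n^+$ be the set of labels of their children. Given the first $n$ generations, $A_{n+1}$ is a random subset of $A_n^+$ with independent selections. We write $\EE_n$ for conditional expectation given the first $n$ generations.

Since $2^{-sn}\#A_n$ is a nonnegative martingale, almost surely
\begin{equation}\label{count}
\#A_n\lesssim2^{sn}\qquad\text{for all }n.
\end{equation}
In particular $|E|=0$. The densities $u_n=\rho^{-n}\one_{E_n}$ converge weakly almost surely to a measure $\mu$ supported in $E$, called the \emph{natural measure}. The event $E\ne\emptyset$ has positive probability. Almost surely on this event, $\mu\neq0$ and $E$ has Hausdorff dimension $s$. These facts are standard; see \cite{Pe,SS}.

We use Lyons' theorem on percolation in trees, in the Euclidean form given by Peres.

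\begin{known}[\cite{Ly,Pe}]\label{lyons}
There is a constant $C=C(d,\alpha)$ such that $\PP(E\cap K\ne\emptyset)\le C\Capa(K)$ for every closed set $K\subset[0,1]^d$.
\end{known}

We also use the bounded differences inequality.

\begin{known}[\cite{McD}]\label{mcd}
Let $Y$ be a function of $m$ independent random variables, such that changing any one variable changes $Y$ by at most $c$. Then $\PP(Y-\EE Y>u)\le\exp(-2u^2/(mc^2))$ for $u>0$.
\end{known}

\section{Additive structure of the Cantor set}\label{constr}

Throughout this section $d/2<s<d$. We begin with pairs. Martingale arguments of the kind used in the next lemma were developed in much greater generality by Shmerkin and Suomala \cite{SS}.

\begin{lemma}\label{pairlemma}
Almost surely, $\mu$ has $\alpha$-regular differences and power decay.
\end{lemma}

\begin{proof}
Let $R_n=u_n*\widetilde u_n$, which is supported in $[-1,1]^d$. By \eqref{count} we have $R_n\le R_n(0)\lesssim2^{\alpha n}$. The function $R_n$ is the multilinear interpolant of its values on $2^{-n}\Z^d$, and also of its values on $2^{-n-1}\Z^d$. Its Lipschitz constant is therefore $O(2^{(1+\alpha)n})$.

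Let $z\in\Z^d\setminus\{0\}$ and $x=2^{-n-1}z$. Put
\[
N=\#\{a\in A_n^+:a-z\in A_n^+\},\qquad Y=\#\{a\in A_{n+1}:a-z\in A_{n+1}\}.
\]
Then $\EE_nY=\rho^2N$, and
\[
R_n(x)=\rho^{-2n}2^{-(n+1)d}N,\qquad R_{n+1}(x)=\rho^{-2n-2}2^{-(n+1)d}Y.
\]
Given the first $n$ generations, $Y$ depends on at most $2N$ independent variables, each of which affects it by at most $2$. By Theorem \ref{mcd}, the inequality $|Y-\rho^2N|\le n\sqrt N$ fails with probability at most $2e^{-n^2/4}$. Only $O(2^{dn})$ values of $z$ are relevant. By the Borel--Cantelli lemma, almost surely for all large $n$ and all such $x$,
\[
|R_{n+1}(x)-R_n(x)|\lesssim n2^{-(s-d/2)n}R_n(x)^{1/2}.
\]
Put $\eta=(s-d/2)/2$. Enlarging the constant to cover the finitely many remaining $n$, we obtain
\begin{equation}\label{Rstep}
|R_{n+1}(x)-R_n(x)|\lesssim2^{-\eta n}(1+R_n(x)).
\end{equation}
By interpolation from the lattice, \eqref{Rstep} holds for all $x$ with $|x|_\infty\ge2^{-n-1}$, since the lattice point $0$ then has weight zero.

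Fix $x$ with $0<|x|_\infty\le1$, and let $n_0\ge0$ be the first integer with $2^{-n_0-1}\le|x|_\infty$. For $n\le n_0$ we have $1+R_n(x)\lesssim2^{\alpha n_0}\lesssim|x|^{-\alpha}$. By \eqref{Rstep}, this bound persists for all $n$. So $R_n$ converges pointwise off the origin, and in $L^1$, to a function $R\lesssim|x|^{-\alpha}$. This is a density for $\mu*\widetilde\mu$. Moreover,
\begin{equation}\label{Rtail}
|R(x)-R_m(x)|\lesssim2^{-\eta m}|x|^{-\alpha}\qquad\text{if }|x|_\infty\ge2^{-m-1}.
\end{equation}

Put $\theta=1/(2+2\alpha)$, and fix $0<\epsilon<\theta$ with $\epsilon(1+\alpha)\le\theta\eta$. Let $\tau=|x-y|$ be small, let $|x|,|y|\ge\tau^\epsilon$, and choose $m$ with $2^{-m}\approx\tau^\theta$. Then \eqref{Rtail} applies at $x$ and at $y$, and
\[
|R(x)-R(y)|\lesssim2^{(1+\alpha)m}\tau+\tau^{\theta\eta-\epsilon\alpha}\lesssim\tau^\epsilon .
\]
If $\tau$ is bounded below, \eqref{holder} follows from $R\lesssim|x|^{-\alpha}$. Finally, $\|R-R_m\|_1\lesssim2^{-\eta m}+2^{-sm}$, so
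\[
|\widehat\mu(\xi)|^2=\widehat R(\xi)\lesssim2^{-\eta m}+2^{-sm}+2^{(1+\alpha)m}|\xi|^{-1}.
\]
Taking $2^m\approx|\xi|^\theta$ gives power decay.
\end{proof}

We turn to the higher order property. The next lemma says that adding one generation cannot make any sparse sumset much larger than its expected size.

Let $\mathcal S$ be a family of dyadic subcubes of $[0,1]^d$ of generations at most $n$, and let $S_m$ be the union of its cubes of generation $m$. The set
\begin{equation}\label{Wdef}
W_n=\bigcup_{m\le n}(S_m+E_m)
\end{equation}
is a union of dyadic cubes of generation $n$. It is determined by $\mathcal S$ and the first $n$ generations. Let $W_n^\sharp\subset\Z^d$ be the set of labels of the cubes of generation $n+1$ contained in $W_n$. For $T\subset\{0,\dots,2^{n+1}\}^d$, define
\[
Y_n(T,\mathcal S)=\#\big((T+A_{n+1})\setminus W_n^\sharp\big).
\]

\begin{lemma}\label{sumlemma}
Almost surely, for all $n\ge0$ and all such $T$ and $\mathcal S$,
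\begin{equation}\label{sumbound}
Y_n(T,\mathcal S)-\EE_nY_n(T,\mathcal S)\lesssim(n+1)\,2^{sn/2}\,\#T\,(\#T+\#\mathcal S)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $T\neq\emptyset$. Condition on the first $n$ generations, and put $L=\#T+\#\mathcal S$. Changing the status of one element of $A_n^+$ changes $Y_n$ by at most $\#T$. By Theorem \ref{mcd}, the left side of \eqref{sumbound} exceeds
\[
(n+1)\,\#T\,(L\,\#A_n^+)^{1/2}
\]
with probability at most $e^{-2(n+1)^2L}$. For a given $L$ there are at most $(C_d2^{dn})^L$ pairs $(T,\mathcal S)$. The sum over $L\ge1$ of the resulting bounds is at most $e^{-n^2}$ for large $n$. The Borel--Cantelli lemma and \eqref{count} give \eqref{sumbound} for all large $n$. For the finitely many other $n$, use $Y_n\le2^{d(n+1)}\#T$.
\end{proof}

We now pass from this estimate for one generation to the limit set.

\begin{proposition}\label{coverprop}
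Almost surely, $E$ has $\alpha$-capacitary sumsets.
\end{proposition}

\begin{proof}
Fix a realization for which \eqref{count} and \eqref{sumbound} hold. Below, $g$ is a fixed function, and probabilities and conditional expectations refer to a fresh, independent continuation of the percolation. They are given by explicit formulas, so it does no harm that $g$ is chosen after the realization.

Let $U=\{\kappa*g>1\}$. It suffices to prove that
\begin{equation}\label{local}
\big|(U\cap[0,1]^d)+E\big|\lesssim\|g\|_1\qquad\text{whenever }\|g\|_1\le1.
\end{equation}
Indeed, for a unit cube $q$, the set $U\cap q$ depends only on $g\one_{3q}$. If $g(3q)\le1$, we apply \eqref{local} to a translate of $g\one_{3q}$. Otherwise $|q+E|\le2^d\le2^dg(3q)$. Summing over a tiling by unit cubes gives \eqref{cover}.

\medskip
\emph{Step 1: stopping cubes.}
For a dyadic cube $q\subset[0,1]^d$ of generation $n$, put $a(q)=2^{\alpha n}g(3q)$. Denote its ancestors by $q_0\supset q_1\supset\dots\supset q_n=q$. Define
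\[
\theta_n=2^{-\alpha-1}\sum_{i=0}^n(i+1)^{-2}<2^{-\alpha}.
\]
Call $q$ a \emph{stopping cube} if $\sum_{i\le n}a(q_i)\ge\theta_n$ and no proper ancestor of $q$ satisfies the corresponding inequality. If $y$ lies in a nested sequence $(q_i)_{i\ge0}$ of dyadic cubes, then
\[
\kappa*g(y)\le\sum_{i\ge0}2^{\alpha(i+1)}g(B(y,2^{-i}))\le2^\alpha\sum_{i\ge0}a(q_i).
\]
So the stopping cubes cover $U\cap[0,1]^d$.

Let $q$ be a stopping cube of generation $m$, and let $0\le n\le m$. By minimality, with $\theta_{-1}=0$,
\begin{equation}\label{tailpot}
\sum_{i=n}^ma(q_i)\ge\theta_m-\theta_{n-1}\ge2^{-\alpha-1}(n+1)^{-2}.
\end{equation}
Taking $n=m$ shows that $g(3q)\gtrsim(m+1)^{-2}2^{-\alpha m}$. Hence the family $\mathcal S_{\le n}$ of stopping cubes of generations at most $n$ satisfies
\begin{equation}\label{Scount}
\#\mathcal S_{\le n}\lesssim(n+1)^22^{\alpha n}.
\end{equation}
Let $S_m$ be the union of the stopping cubes of generation $m$, and define $W_n$ by \eqref{Wdef}. These sets increase with $n$, and their union contains $(U\cap[0,1]^d)+E$. It is therefore enough to show that $|W_N|\lesssim\|g\|_1$, uniformly in $N$. Fix $N$.

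\medskip
\emph{Step 2: hitting probabilities.}
Let $0\le n\le N$ and $y\in\R^d$. Call a dyadic cube $Q\subset[0,2^{-n}]^d$ a \emph{target} if its generation $m$ satisfies $n\le m\le N$ and $y\in S_m+Q$. Run the percolation starting from the retained cube $[0,2^{-n}]^d$, and let $p_n(y)$ be the probability that some target is retained. Note that $p_n$ vanishes outside $[0,1+2^{-n}]^d$. We claim that
\begin{equation}\label{hit}
p_n(y)\lesssim(n+1)^22^{\alpha n}\,g\big(B(y,5\sqrt d\,2^{-n})\big).
\end{equation}

Let $g'$ be the restriction of $g$ to this ball, and let $K$ be the union of the targets. If $z$ lies in a target of generation $m$, then $y-z$ is within $\sqrt d\,2^{-m}$ of a stopping cube $q$ of generation $m$. For $n\le i\le m$ it follows that
\[
3q_i\subset B(y-z,4\sqrt d\,2^{-i})\subset B(y,5\sqrt d\,2^{-n}).
\]
Summing a geometric series and using \eqref{tailpot}, we get
\[
Ig'(y-z)\gtrsim\sum_{i=n}^ma(q_i)\gtrsim(n+1)^{-2}.
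\]
Lemma \ref{caplemma}, applied to $y-K$, gives $\Capa(K)\lesssim(n+1)^2\|g'\|_1$.

If some target is retained, select one of least generation by a fixed rule. Conditionally on this choice, the percolation inside it survives with probability $\PP(E\ne\emptyset)>0$, and then the limit set meets $K$. By Theorem \ref{lyons}, rescaled by $2^n$, we have $p_n(y)\lesssim2^{\alpha n}\Capa(K)$. This proves \eqref{hit}.

\medskip
\emph{Step 3: adding one generation.}
Put $Z_n=\EE_n|W_N|$ for $0\le n\le N$. Then $Z_N=|W_N|$, and by \eqref{hit},
\[
Z_0=\int p_0(y)\,dy\lesssim\|g\|_1 .
\]
Let $n<N$. The percolations inside distinct retained cubes of generation $n+1$ are independent, so
\[
Z_{n+1}=|W_n|+\int_{\R^d\setminus W_n}\Big(1-\prod_{a\in A_{n+1}}\big(1-p_{n+1}(x-2^{-n-1}a)\big)\Big)dx .
\]
Write $x=2^{-n-1}(z+v)$ with $z\in\Z^d$ and $v\in(0,1)^d$. Then $x\in W_n$ if and only if $z\in W_n^\sharp$. For each $v$, let $T_v$ be an auxiliary random subset of $\{0,\dots,2^{n+1}\}^d$ which contains each point $t$, independently, with probability $p_{n+1}(2^{-n-1}(t+v))$. Denote expectation over $T_v$ by $\EE'$. The integrand above is the probability that $z\in T_v+A_{n+1}$. Therefore
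\[
Z_{n+1}=|W_n|+2^{-(n+1)d}\int_{(0,1)^d}\EE'\,Y_n(T_v,\mathcal S_{\le n})\,dv .
\]
Since $Z_n=\EE_nZ_{n+1}$, the same formula holds for $Z_n$ with $Y_n$ replaced by $\EE_nY_n$. We subtract and apply \eqref{sumbound}, which holds for every value of $T_v$:
\[
Z_{n+1}-Z_n\lesssim(n+1)2^{-nd+sn/2}\sup_v\EE'\big[\#T_v\,(\#T_v+\#\mathcal S_{\le n})^{1/2}\big].
\]

Let $m_v=\EE'\#T_v$. The balls in \eqref{hit} have bounded overlap as $t$ varies, so
\[
m_v\lesssim(n+1)^22^{\alpha n}\|g\|_1 .
\]
Conditionally on $t\in T_v$, the mean of $\#T_v$ is at most $1+m_v$. Jensen's inequality, \eqref{Scount} and $\|g\|_1\le1$ now give
\begin{align*}
\EE'\big[\#T_v\,(\#T_v+\#\mathcal S_{\le n})^{1/2}\big]&\le m_v(1+m_v+\#\mathcal S_{\le n})^{1/2}\\
&\lesssim(n+1)^32^{3\alpha n/2}\|g\|_1 .
\end{align*}
As $d-s/2-3\alpha/2=s-d/2$, we conclude that
\[
Z_{n+1}-Z_n\lesssim(n+1)^42^{-(s-d/2)n}\|g\|_1 .
\]
These bounds are summable because $s>d/2$. Hence $|W_N|=Z_N\lesssim\|g\|_1$.
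\end{proof}

\section{Proof of Theorem \ref{general}}\label{genproof}

In this section $0<\alpha<d$ is arbitrary, and we write
\[
\kappa_r(x)=r^{-d}\kappa(x/r)=r^{-s}|x|^{-\alpha}\one_{\{|x|\le r\}}.
\]
The first lemma removes from a function a piece of small energy, whose potential is large on the support of what remains.

\begin{lemma}\label{obstacle}
Let $r>0$, and let $h\ge0$ be bounded with compact support. There is a function $g$ with $0\le g\le h$ such that
\[
\int g\,(\kappa_r*g)\le2\|g\|_1,\qquad\text{and}\qquad\kappa_r*g\ge1\ \text{ a.e.\ on }\{g<h\}.
\]
\end{lemma}

\begin{proof}
Let $B$ be a ball containing $\supp h$. The set $\{0\le g\le h\}$ is weakly compact in $L^2(B)$. Convolution with $\kappa_r\in L^1$, followed by restriction to $B$, is a compact operator on $L^2(B)$. So the functional
\[
J(g)=2\int g-\int g\,(\kappa_r*g)
\]
attains its maximum on this set at some $g$. The inequality $J(g)\ge J(0)=0$ is the first assertion. For any measurable set $X$, we differentiate $J(g+t(h-g)\one_X)$ at $t=0^+$ and find that $\int_X(h-g)(1-\kappa_r*g)\le0$. This gives the second.
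\end{proof}

Pieces of small energy obey a good $L^2$ estimate at larger scales.

\begin{lemma}\label{L2lemma}
Suppose that $\mu$ has $\alpha$-regular differences. There is a $\beta>0$ with the following property. Let $0<r\le r'$, and let $\mathcal Q$ be a family of disjoint cubes of side at most $r$. Let $g\ge0$ be bounded and compactly supported, and let it vanish outside these cubes. Assume that
\[
g(Q)\le2^d|Q|\quad(Q\in\mathcal Q),\qquad\int g\,(\kappa_r*g)\le2\|g\|_1 .
\]
Put $\bar g=\sum_{Q\in\mathcal Q}|Q|^{-1}g(Q)\one_Q$. Then
\[
\|(g-\bar g)*\mu_{r'}\|_2^2\lesssim(r/r')^\beta\|g\|_1 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $r'=1$. Let $b=g-\bar g$ and $t=(\sqrt d\,r)^\epsilon$, with $\epsilon$ as in \eqref{holder}. Note that $r\lesssim t\lesssim1$. The hypotheses imply $\bar g\le2^d$ and
\begin{equation}\label{density}
g(B(x,\ell))\lesssim\ell^d\qquad\text{for }\ell\ge r .
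\end{equation}
We have
\[
\|b*\mu\|_2^2=\sum_{Q\in\mathcal Q}\int b(x)\int_QR(x-y)b(y)\,dy\,dx .
\]

Suppose first that $\dist(x,Q)\ge t$. Since $\int_Qb=0$, we may subtract $R(x-y_Q)$ from the kernel, where $y_Q$ is the center of $Q$. By \eqref{holder}, the inner integral is $O(r^\epsilon g(Q))$. It vanishes unless $|x-y_Q|\lesssim1$, because $R$ has compact support. By \eqref{density}, these terms contribute $O(r^\epsilon\|g\|_1)$.

The remaining terms are bounded by a constant times
\[
\iint_{|x-y|\le Ct}|x-y|^{-\alpha}(g+\bar g)(x)\,(g+\bar g)(y)\,dx\,dy .
\]
Each product containing $\bar g$ contributes $O(t^s\|g\|_1)$. For the product $g(x)g(y)$, the region $|x-y|\le r$ contributes at most $2r^s\|g\|_1$, by the energy hypothesis. The region $r<|x-y|\le Ct$ contributes $O(t^s\|g\|_1)$, by \eqref{density} applied on dyadic annuli. The lemma follows with $\beta=\epsilon\min(1,s)$.
\end{proof}

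\begin{proof}[Proof of Theorem \ref{general}]
Let $E\supset\supp\mu$ be a compact set satisfying \eqref{cover}. By positivity and monotone convergence, we may assume that $f\ge0$ is bounded with compact support, and that there are finitely many radii $r_1<\dots<r_K$. By homogeneity, it suffices to find a constant $C_0$ such that
\begin{equation}\label{goal}
\Big|\Big\{\max_kf*\mu_{r_k}>C_0\Big\}\Big|\lesssim\|f\|_1 .
\end{equation}

Let $\mathcal Q$ be the family of maximal half-open dyadic cubes on which the average of $f$ exceeds $1$, and let $\Omega$ be their union. Then $f\le1$ a.e.\ off $\Omega$, $|\Omega|\le\|f\|_1$, and $f(Q)\le2^d|Q|$ for $Q\in\mathcal Q$. Let $\Omega_k$ be the union of the cubes in $\mathcal Q$ of side at most $r_k$.

We define functions $g_1,\dots,g_K\ge0$ inductively. Let $g_k$ be given by Lemma \ref{obstacle}, with $r=r_k$ and
\[
h=f\one_{\Omega_k}-\sum_{j<k}g_j .
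\]
This function is nonnegative by the previous step, since $\Omega_{k-1}\subset\Omega_k$. The remainder $w_k=h-g_k$ vanishes a.e.\ outside the open set
\[
U_k=\{\kappa_{r_k}*g_k>1/2\}.
\]
Also $\sum_jg_j\le f$. Let $\bar g_j$ be obtained by averaging $g_j$ over each cube of $\mathcal Q$, and put $b_j=g_j-\bar g_j$. Then $\sum_j\bar g_j\le2^d$, and for each $k$,
\begin{equation}\label{decomp}
f=\Big(f\one_{\R^d\setminus\Omega}+\sum_{j\le k}\bar g_j\Big)+f\one_{\Omega\setminus\Omega_k}+w_k+\sum_{j\le k}b_j .
\end{equation}
We convolve each of these four terms with $\mu_{r_k}$.

The first term is at most $2^d$, so its convolution is at most $2^d\mu(\R^d)$.

The second term lives on cubes of side greater than $r_k$. Its convolution vanishes a.e.\ outside $\Omega^*=\bigcup_{Q\in\mathcal Q}CQ$, for a constant $C$ depending only on $E$. We have $|\Omega^*|\lesssim\|f\|_1$.

The convolution of the third term vanishes a.e.\ outside $U_k+r_kE$. Applying \eqref{cover} to $2g_k(r_k\,\cdot)$ and rescaling, we get
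\[
\sum_k|U_k+r_kE|\lesssim\sum_k\|g_k\|_1\le\|f\|_1 .
\]

For the fourth term, Lemma \ref{L2lemma} and the lacunarity of the radii give
\[
\|b_{k-i}*\mu_{r_k}\|_2^2\lesssim2^{-\beta i}\|g_{k-i}\|_1\qquad(0\le i<k).
\]
By Minkowski's inequality,
\[
\Big\|\max_k\Big|\sum_{j\le k}b_j*\mu_{r_k}\Big|\Big\|_2\le\sum_{i\ge0}\Big(\sum_{k>i}\|b_{k-i}*\mu_{r_k}\|_2^2\Big)^{1/2}\lesssim\|f\|_1^{1/2}.
\]
So this maximum exceeds $1$ only on a set of measure $O(\|f\|_1)$.

Together with \eqref{decomp}, these estimates prove \eqref{goal} with $C_0=2^d\mu(\R^d)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Almost surely on non-extinction, $\mu$ is nonzero and is supported in the null set $E$. By Lemma \ref{pairlemma}, it has power decay and $\alpha$-regular differences. By Proposition \ref{coverprop}, $E$ has $\alpha$-capacitary sumsets. Theorem \ref{general} now gives \eqref{weak}.
\end{proof}

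\section{Lower bounds for general measures with power decay}\label{lowersec}

The idea is to build measures that look like a set of isolated points over a long range of scales, without destroying the Fourier decay.

\begin{proof}[Proof of Theorem \ref{lower}]
Fix a realization of $\mu$ as in Theorem \ref{main}, normalized to have mass $1$, with decay exponent $\gamma$. Let $N$ be a large power of $2$. Divide $[1,2]^d$ into $N^d$ equal cubes, and choose a point $x_j$ uniformly and independently in each. Put
\[
\omega=N^{-d}\sum_j\delta_{x_j}.
\]
The mean of $\widehat\omega(\xi)$ is the Fourier transform of $\one_{[1,2]^d}$. By Theorem \ref{mcd}, the deviation from the mean exceeds $N^{-1/3}$ with probability at most $4\exp(-cN^{1/3})$. Both functions have bounded Lipschitz constant in $\xi$. A union bound over an $N^{-1}$-net therefore gives a choice of points for which
\[
|\widehat\omega(\xi)|\lesssim(1+|\xi|)^{-1}+N^{-1/3}\qquad\text{for }|\xi|\le N^4 .
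\]
Let $\sigma^N=\omega*\mu_{N^{-2}}$. For $|\xi|\le N^4$ we have $|\widehat{\sigma^N}(\xi)|\lesssim(1+|\xi|)^{-1/12}$. For $|\xi|>N^4$ we have $|\widehat{\sigma^N}(\xi)|\lesssim(|\xi|/N^2)^{-\gamma}\le|\xi|^{-\gamma/2}$. Thus $\sigma^N$ has power decay, uniformly in $N$.

Let $f=\one_{[-2,2]^d}$, and let $r$ be a power of $4$ with $N\le r\le N^2$. The dilate of $\sigma^N$ by $r$ gives mass at least $N^{-d}$ to each cube $rx_j+[0,1]^d$. So its convolution with $f$ is at least $N^{-d}$ on these cubes. Since $r/N\ge1$, the cubes have bounded overlap, and their union has measure $\gtrsim N^d$. This union lies in $[r,3r]^d$, and these regions are disjoint for different $r$. Hence
\begin{equation}\label{lowerN}
|\{M_{\sigma^N}f\ge N^{-d}\}|\gtrsim N^d\log N .
\end{equation}

Now take $N_\ell=2^{4^\ell}$ and $\sigma=\sum_{\ell\ge\ell_0}2^{-\ell}\sigma^{N_\ell}$, with $\ell_0$ large. This measure has compact support and power decay. It is carried by countably many scaled copies of $E$, and so by a set of dimension $s$. By positivity and \eqref{lowerN}, the weak type $(1,1)$ constant of $M_\sigma$ is at least $c\,2^{-\ell}4^\ell$ for every $\ell\ge\ell_0$. It is therefore infinite.
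\end{proof}

\section{Concluding remarks}\label{concl}

Theorems \ref{main} and \ref{lower} show that, among measures with power decay and a given dimension $s>d/2$, the weak type $(1,1)$ inequality holds for some and fails for others. Several questions remain.

The condition $s>d/2$ was used twice. It makes $\mu*\widetilde\mu$ absolutely continuous in Lemma \ref{pairlemma}. In Proposition \ref{coverprop}, it ensures that the roughly $2^{sn}$ random choices in generation $n$ outnumber the roughly $2^{\alpha n}$ points of a critical set $T$. The same threshold occurs for random sets of integers in \cite{LaV}. We do not know whether Theorem \ref{main} holds for $s\le d/2$.

For the sphere, \eqref{cover} is false, so Theorem \ref{general} does not remove the loss in Theorem \ref{stw}. The obstruction noted in the introduction is a rectifiable set. It would be interesting to know whether such sets can be treated separately, leaving a part of the function to which a capacitary argument applies.

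Finally, one may ask about the singular integrals $\sum_k\pm f*(\mu-\widetilde\mu)_{2^k}$. To adapt Section \ref{genproof} to them, one would also need to control the correlations between different dilates of $\mu$, which we have not attempted.

\end{document}
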